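\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,enumerate,dsfont,hyperref}

\newcommand{\NN}{\mathds{N}}
\newcommand{\RR}{\mathds{R}}
\newcommand{\One}{\mathds{1}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\sess}{\sigma_{ess}}
\DeclareMathOperator{\diver}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Compactness of Schr\"odinger semigroups at form bound one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the essential spectrum of $H_0+V_+-V_-$ when $H_0-V_-$ is merely bounded below. Among locally compact generators of positivity preserving semigroups, we characterize those for which the compactness criterion of Lenz, Stollmann and Wingert extends from form small $V_-$ to this endpoint.

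For symmetric L\'evy generators with symbol $\psi\to\infty$, and for all powers of the Laplacian, the dividing line is square integrability of $(1+\psi)^{-1}$. For the Laplacian this means $d\le3$.

In dimension three we find the optimal bound for all eigenvalues. In particular, subtracting an arbitrary Hardy weight from $-\Delta+V_+$ lowers each eigenvalue by at most a factor of four.
\end{abstract}

\maketitle

\section*{Introduction}

A potential that is large near infinity produces discrete spectrum. For $-\Delta+V$ with $V\ge0$ this principle originates with Friedrichs \cite{Friedrichs}, and it was turned into a characterization by Molchanov \cite{Molchanov} and by Maz'ya and Shubin \cite{MS}. Following Simon \cite{Simon} and Wang and Wu \cite{WW}, Lenz, Stollmann and Wingert gave it an operator theoretic form. Their main theorem \cite[Theorem 2.1]{LSW} says that
\[
 \sess(H_0+V_+-V_-)\subset[(1-q)(\gamma+s)-C_q,\infty)
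\]
if $H_0\ge\gamma$, the operator $\One_{\{V_+<s\}}$ is $(H_0+V_+)$-relatively compact, and $V_-\le q(H_0+V_+)+C_q$ with $q<1$. Smallness of the negative part is also assumed in \cite{Georgescu} and in the Persson theorem for perturbed Dirichlet forms in \cite{LS}. It ensures that $V_-$ leaves the form domain unchanged.

Our subject is the endpoint $q=1$. Relative to $H_0+V_+$ nothing can be expected there, as $V_-=V_+$ shows. The natural assumption is
\begin{equation}\label{eq:one}
 V_-\le H_0+C ,\tag{$\star$}
\end{equation}
which is necessary and sufficient for $H=H_0+V_+-V_-$ to be bounded below for every $V_+\ge0$. Now the form domain may grow. For particular critical potentials this growth is controlled by improved Hardy inequalities. See Brezis and V\'azquez \cite{BV} and V\'azquez and Zuazua \cite{VZ} for the inverse square potential, \cite{DD} for singularities along submanifolds, and \cite{FLS} for fractional Laplacians. In the abstract treatment \cite{BBB}, an improved inequality is among the hypotheses. We assume nothing about $V_-$ beyond \eqref{eq:one}.

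There are two main results, Theorems \ref{thm:main} and \ref{thm:sharp}. The first identifies the generators $H_0$ of positivity preserving semigroups for which the criterion of \cite{LSW} holds under \eqref{eq:one}. The condition involves only the action of the resolvent of $H_0$ on nonnegative functions. In Section \ref{sec:fourier} we evaluate it for translation invariant operators. For the Laplacian it holds precisely when $d\le3$. If $d\ge4$, even the harmonic oscillator acquires essential spectrum after subtraction of a suitable $V_-\le-\Delta+1$.

The second result, proved in Section \ref{sec:sharp}, is the optimal quantitative statement in $\RR^3$, for every value of $C$. When $C=0$ it reads
\[
 \lambda_n(-\Delta+V_+-V_-)\ \ge\ \tfrac14\,\lambda_n(-\Delta+V_+)
 \qquad(0\le V_-\le-\Delta,\quad V_+\ge0,\quad n\in\NN),
\]
and equality can hold for all $n$ at once. For $V_-\le q(-\Delta)$ we obtain the factor $1-3q/4$, where comparison of forms gives $1-q$. The proof reduces an arbitrary $V_-$ to a problem with two poles.

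Unlike \cite[Theorem 2.1]{LSW}, our results rely on positivity. Also, we prove optimality of the eigenvalue bound only for $d=3$ and $q=1$; see Remark \ref{rem:open}.

\section{Hardy weights and their forms}\label{sec:forms}

Let $(X,\mathcal B,m)$ be a $\sigma$-finite measure space and fix a strictly positive $e\in L^2=L^2(X)$. For a semibounded selfadjoint operator $T$ we write $Q(T)$ for its form domain and $T[u]$ for its form. In particular, $W[u]=\int W|u|^2\rmd m$ for a measurable $W\ge0$. The inequality $W\le T$ means that $W[u]\le T[u]$ on $Q(T)$. Forms need not be densely defined. In that case $T$ acts in $\overline{Q(T)}$, and its resolvent is extended by zero.

A bounded operator $B$ is \emph{$T$-relatively compact} if $B(T+b)^{-1}$ is compact for large $b$. By \cite[Theorem 1.3]{LSW}, this is equivalent to compactness of $B:Q(T)\to L^2$, and to compactness of $B\One_I(T)$ for all bounded intervals $I$. For $B=1$ it means that $\sess(T)=\emptyset$, or that $e^{-tT}$ is compact for all $t>0$. We also use that $\inf\sess(T)$ is the infimum of $\liminf T[u_n]$ over all normalized weakly null sequences in $Q(T)$.

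We first check that \eqref{eq:one} defines an operator. For a closability result of this kind for Dirichlet forms, see \cite{BBB}.

\begin{proposition}\label{prop:close}
Let $A\ge1$ have a positivity preserving inverse, let $0\le W\le A-1$, and put $W_k=\min(W,k)$. Then the form $A-W$ is closable on $Q(A)$. The operators
\begin{equation}\label{eq:neumann}
 S_k:=(A-W_k)^{-1}=\sum_{j\ge0}A^{-1}(W_kA^{-1})^j=A^{-1}(1+W_kS_k)
\end{equation}
preserve positivity and converge strongly to the inverse of the operator associated with the closure.
\end{proposition}

\begin{proof}
The series converges because $(1+1/k)W_k\le A$. Let $\mathfrak t$ denote the form $A-W$, let $0\le g\in L^2$, and put $u=A^{-1}g$. Since $S_jW_ju=S_jg-u\le S_jg$, we have
\[
 (S_jW_ju\mid W_ju)\le(S_jg\mid W_ju)=(g\mid S_jW_ju)\le(g\mid S_jg)\le\|g\|^2 .
\]
For $v\in Q(A)$ and $j\ge k$, the function $F=W_ku\operatorname{sgn}v$ satisfies $|F|\le W_ju$. Hence
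\[
 |(F\mid v)|^2\le(S_jF\mid F)\,(A-W_j)[v]\le\|g\|^2(A-W_j)[v].
\]
Letting $j\to\infty$ and then $k\to\infty$ gives $\int Wu|v|\rmd m\le\|g\|\,\mathfrak t[v]^{1/2}$.

Now let $(v_n)$ be $\mathfrak t$-Cauchy with $\|v_n\|\to0$. By the last estimate it converges in $L^1(Wu\,m)$, necessarily to zero. Thus $\mathfrak t(u,v_n)\to0$. The functions $u$ span $D(A)$, which is $\mathfrak t$-dense in $Q(A)$. So $\mathfrak t(v_l,v_n)\to0$ as $n\to\infty$ for each $l$, and $\mathfrak t[v_l]\le\limsup_n\mathfrak t[v_l-v_n]\to0$ as $l\to\infty$. This is closability.

Finally, if closed forms with a common lower bound decrease to a closable form, their resolvents converge strongly to that of its closure \cite[Theorem VIII.3.11]{Kato}. We apply this in $\overline{Q(A)}$.
\end{proof}

From now on, $A-W$ also denotes the operator associated with the closure. Part (1) of the next proposition is the familiar supersolution form of Hardy's inequality, cf.\ \cite{Fitzsimmons}. Part (2) will produce the counterexamples.

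\begin{proposition}\label{prop:hardy}
Let $P\ge1$ be selfadjoint on $L^2$ with positivity preserving inverse.
\begin{enumerate}[(1)]
\item Let $0\le f\in L^2$ and $\varphi=P^{-1}f$. Then $f=0$ a.e.\ on $\{\varphi=0\}$, and $f/\varphi\le P$, where $0/0:=0$.
\item Let $0\le f_n\in L^2$ and suppose that $\varphi_n=P^{-1}f_n\to0$ weakly. Then there is $W:X\to[0,\infty)$ with $W\le P$ such that $(P-W)[\varphi_n]\to0$ along a subsequence.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $f_0=f\One_{\{\varphi=0\}}$ we have $(P^{-1}f_0\mid f_0)\le(\varphi\mid f_0)=0$, so $f_0=0$. Put $W=\min(f/\varphi,k)$, $T=W^{1/2}P^{-1}W^{1/2}$ and $w=W^{1/2}\varphi$. Then $Tw\le w$, so $(T^ng)_n$ is bounded whenever $|g|$ is at most a multiple of $w$. Such $g$ are dense in $L^2(\{W>0\})$, and $T$ vanishes on the orthogonal complement. The spectral theorem gives $T\le1$, that is, $W\le P$. Let $k\to\infty$.

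(2) Passing to a subsequence, we may assume that $(\varphi_n\mid e)\le2^{-n}$ and
\[
 (f_k\mid\varphi_n)=(f_n\mid\varphi_k)\le2^{-n}\qquad(k<n).
\]
We have $(f_n\mid P^{-1}e)=(\varphi_n\mid e)$, and $P^{-1}e>0$ a.e.\ by (1). Therefore $f=\sum f_n$ and $\varphi=\sum\varphi_n$ are finite a.e. Set $W=f/\varphi$. Part (1) for the partial sums and Fatou's lemma show that $W\le P$. Moreover,
\[
 (P-W)[\varphi_n]\le\int f_n\frac{\varphi_n}{\varphi}(\varphi-\varphi_n)\rmd m
 \le\sum_{k\ne n}(f_n\mid\varphi_k)\le n2^{-n}.\qedhere
\]
\end{proof}

\section{Compactness at form bound one}\label{sec:main}

In this section $H_0$ is selfadjoint and bounded below on $L^2$, and $e^{-tH_0}$ preserves positivity. Put $R_b=(H_0+b)^{-1}$ for $b>-\inf\sigma(H_0)$. For $f\ge0$ the functions $R_bf$ are nonnegative and decrease with $b$.

Let $V_+:X\to[0,\infty]$ be measurable and let $A=H_0+V_+$ be the form sum. The Trotter formula and monotone convergence of forms give
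\begin{equation}\label{eq:dom}
 0\le(A+b)^{-1}f\le R_bf\qquad(f\ge0).
\end{equation}
If $V_-:X\to[0,\infty)$ satisfies \eqref{eq:one}, then Proposition \ref{prop:close}, applied to $A+C+1$, defines $H=A-V_-$ with form core $Q(A)$.

\begin{definition}
We call $H_0$ \emph{resolvent tight} if for some $a>-\inf\sigma(H_0)$ and every sequence of nonnegative $f_n\in L^2$,
\[
 R_af_n\to0\ \text{ weakly}\quad\Longrightarrow\quad\lim_{b\to\infty}\limsup_{n\to\infty}\|R_bf_n\|=0 .
\]
We call $H_0$ \emph{locally compact} if there are measurable sets $X_j\uparrow X$ such that each $\One_{X_j}$ is $H_0$-relatively compact.
\end{definition}

The $f_n$ are not assumed to be bounded in $L^2$. By the resolvent identity the choice of $a$ is immaterial. Tightness says that the spectral measures of the vectors $R_af_n$ lose no mass at infinity. Local compactness follows from the spatial local compactness of \cite{LSW}, and hence from ultracontractivity. We can now state the first main result.

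\begin{theorem}\label{thm:main}
Consider the following assertions, in which $V_+$, $V_-$ and $C$ are arbitrary subject to \eqref{eq:one}.
\begin{enumerate}[(i)]
\item $H_0$ is resolvent tight.
\item A bounded operator is $H$-relatively compact if and only if it is $(H_0+V_+)$-relatively compact.
\item Whenever $\One_{\{V_+<s\}}$ is $(H_0+V_+)$-relatively compact, $\sess(H)\subset[s-C,\infty)$.
\end{enumerate}
Then {\rm(i)} $\Rightarrow$ {\rm(ii)} $\Rightarrow$ {\rm(iii)}. If $H_0$ is locally compact, all three are equivalent.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): After adding a constant to $H_0$, we have $W:=V_-\le H_0-1$. Since $Q(A)$ embeds continuously in $Q(H)$, every $H$-relatively compact operator is $A$-relatively compact. For the converse put $S=H^{-1}$, $S^0=(H_0-W)^{-1}$ and
\[
 Z_b=\bigl(1-b(A+b)^{-1}\bigr)S,\qquad Z_b^0=(1-bR_b)S^0\qquad(b>0).
\]
It suffices to show that $\|Z_b\|\to0$, for then $BS$ is the norm limit of $bB(A+b)^{-1}S$.

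Let $S_k$ and $S_k^0$ be the operators \eqref{eq:neumann} for $A$ and $H_0$. By Proposition \ref{prop:close},
\[
 Z_bf=\lim_k\,(A+b)^{-1}(f+W_kS_kf),\qquad Z_b^0f=\lim_kR_b(f+W_kS_k^0f).
\]
Together with \eqref{eq:neumann} and \eqref{eq:dom}, this shows for $f\ge0$ that $0\le Z_bf\le Z_b^0f$ and that $Z_b^0f$ decreases with $b$. Hence $\|Z_b\|\le\|Z_b^0\|$, and the latter norm is decreasing.

Suppose that it does not tend to zero. Then there are $\delta>0$ and $g_n\ge0$ with $\|g_n\|=1$ and $\|Z_n^0g_n\|\ge\delta$. Since $Z_n^0\to0$ strongly, we can choose $M_n\to\infty$ with $M_n\|Z_n^0e\|\to0$. Let $h_n=(g_n-M_ne)_+$. From $g_n\le h_n+M_ne$ we get
\[
 \liminf\|Z_n^0h_n\|\ge\delta .
\]
Also $(h_n\mid e)\le1/M_n$, because $e\le g_n/M_n$ where $h_n\ne0$. The $h_n$ are nonnegative and bounded in $L^2$, and the functions dominated by multiples of $e$ are dense. So $h_n\to0$ weakly.

Choose $k=k(n)$ with $\|S_k^0h_n-S^0h_n\|\le1/n$, and put $f_n=h_n+W_kS_k^0h_n\ge0$. Then $R_0f_n=S_k^0h_n\to0$ weakly, whereas for $n\ge b$
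\[
 \|R_bf_n\|\ge\|R_nf_n\|=\|(1-nR_n)S_k^0h_n\|\ge\|Z_n^0h_n\|-1/n .
\]
This contradicts (i).

(ii) $\Rightarrow$ (iii): This step is the argument of \cite{LSW}. As $H\ge-C$, we may assume $s>0$. With $E=\{V_+<s\}$, condition \eqref{eq:one} gives
\begin{equation}\label{eq:lower}
 H[u]\ge(s-C)\|u\|^2-s\|\One_Eu\|^2
\end{equation}
on $Q(A)$, and hence on $Q(H)$. By (ii), $\|\One_Eu_n\|\to0$ for every weakly null sequence that is bounded in $Q(H)$. The assertion follows.

(iii) $\Rightarrow$ (i): Let $H_0\ge1$ be locally compact but not resolvent tight, and put $b_n=4^n$. Passing to a subsequence and normalizing, we find $\delta>0$ and $f_n\ge0$ such that $\varphi_n=R_0f_n$ and $\chi_n=R_{b_n}f_n$ satisfy
\[
 0\le\chi_n\le\varphi_n,\qquad\|\varphi_n\|=1,\qquad\|\chi_n\|\ge3\delta,\qquad\varphi_n\to0\text{ weakly}.
\]
Let $E_n=\{\chi_n>\delta\varphi_n\}$. Then $\|\One_{E_n}\varphi_n\|\ge\|\One_{E_n}\chi_n\|\ge2\delta$. Since $\varphi_n-\chi_n=R_0(b_n\chi_n)$, Proposition \ref{prop:hardy} (1) yields
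\begin{equation}\label{eq:small}
 \delta b_n\One_{E_n}\le H_0 .
\end{equation}
Choose $E_n'=E_n\cap X_{j(n)}$ with $\|\One_{E_n'}\varphi_n\|\ge\delta$, and put $E=\bigcup E_n'$. By \eqref{eq:small}, $\One_E:Q(H_0)\to L^2$ is the norm limit of the compact operators $\One_{E_1'\cup\dots\cup E_n'}$.

Take $V_+=\One_{X\setminus E}$, and let $V_-\le H_0$ be the weight from Proposition \ref{prop:hardy} (2). The hypothesis of (iii) holds with $s=1$ and $C=0$. But $\liminf H[\varphi_n]\le1-\delta^2$, so $\inf\sess(H)<1$.
\end{proof}

Taking the identity in (ii), and $s\to\infty$ in (iii), we obtain:

\begin{corollary}\label{cor:main}
Let $H_0$ be resolvent tight and assume \eqref{eq:one}. Then $e^{-tH}$ is compact if and only if $e^{-t(H_0+V_+)}$ is compact. This is the case if $\One_{\{V_+\le n\}}$ is $(H_0+V_+)$-relatively compact for all $n\in\NN$.
\end{corollary}

\begin{remark}
\begin{enumerate}[(1)]
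\item One may subtract a further potential $0\le V'\le qH+C_q$ with $q<1$. The min-max principle then turns (iii) into
\[
 \sess(H-V')\subset[(1-q)(s-C)-C_q,\infty).
\]
The case $V_-=0$, $C=-\gamma$ is the bound of \cite[Theorem 2.1]{LSW}.
\item The proof of (ii) uses only \eqref{eq:dom} and the form inequality $A\ge H_0$. Both hold if $H_0$ comes from a regular Dirichlet form and $A=H_0+\mu$, where the measure $\mu\ge0$ charges no set of capacity zero; see \cite{SV}. For resolvent tight $H_0$, the characterizations of $\sess(H_0+\mu)=\emptyset$ in \cite[Theorem 3.1]{LSW} and \cite{MS} therefore also characterize $\sess(H_0+\mu-V_-)=\emptyset$.
\end{enumerate}
\end{remark}

\begin{example}
Let $H_0\ge0$, and suppose that for some $\beta<2$
\[
 (e^{-tH_0}f\mid f)\le c\,t^{-\beta}(e^{-H_0}f\mid f)\qquad(f\ge0,\ 0<t\le1).
\]
Then for $b\ge1$ and $f\ge0$
\[
 \|R_bf\|^2=\int_0^\infty te^{-bt}(e^{-tH_0}f\mid f)\rmd t\le c'(b^{\beta-2}+b^{-2})\|R_1f\|^2,
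\]
so $H_0$ is resolvent tight. On a complete $d$-dimensional manifold with Ricci curvature bounded below, the Harnack inequality of Li and Yau \cite{LY} gives $p_t(x,y)\le c_\beta t^{-\beta}p_1(x,y)$ for the heat kernel, for $t\le1$ and any $\beta>d/2$. Thus the Laplace--Beltrami operator is resolvent tight if $d\le3$.
\end{example}

\section{Translation invariant operators}\label{sec:fourier}

Let $H_0=\psi(D)$ on $L^2(\RR^d)$, where $D=-i\nabla$ and either
\begin{enumerate}[(a)]
\item $\psi$ is the characteristic exponent of a symmetric L\'evy process, and $\psi(\xi)\to\infty$ as $|\xi|\to\infty$; or
\item $\psi(\xi)=|\xi|^{2\alpha}$ with $\alpha>0$.
\end{enumerate}
For $\alpha>1$ the semigroup does not preserve positivity, but a bounded perturbation restores as much positivity as we need.

\begin{proposition}\label{prop:symbol}
For every $M\ge1$ there are $M'$ and a function $p$ such that $\psi+M\le p\le\psi+M'$, $\log p$ is uniformly continuous, and $P=p(D)$ has a positivity preserving inverse.
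\end{proposition}

\begin{proof}
In case (a) take $p=\psi+M$. The function $\sqrt\psi$ is continuous, even and subadditive and vanishes at $0$ \cite{BF}, so it is uniformly continuous. In case (b) put
\[
 \frac1{p_1(\xi)}=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}e^{-t^\alpha}e^{-t|\xi|^2}\rmd t .
\]
This is the symbol of a positive mixture of heat operators. The difference
\[
 |\xi|^{-2\alpha}-\frac1{p_1(\xi)}=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}(1-e^{-t^\alpha})e^{-t|\xi|^2}\rmd t
\]
is positive and asymptotic to $\Gamma(2\alpha)\Gamma(\alpha)^{-1}|\xi|^{-4\alpha}$ at infinity. Hence $p_1-\psi$ is continuous and positive, with a positive limit at infinity. Take $p(\xi)=L^{2\alpha}p_1(\xi/L)$ with $L$ large. Then $\log p$ differs from the uniformly continuous function $\log(1+\psi)$ by an element of $C_0(\RR^d)$.
\end{proof}

Under \eqref{eq:one} we choose $M\ge C+1$, so that $V_-\le P-1$. By Proposition \ref{prop:close}, $P-V_-$ is closable. Hence so is $H_0+V_+-V_-$, being a sum of closable semibounded forms. This defines $H$ in case (b) as well, and $Q(H)$ embeds continuously in $Q(P-V_-)$.

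As in \cite{LSW}, a set $E$ is \emph{thin at infinity} if $|E\cap(x+[0,1]^d)|\to0$ as $|x|\to\infty$. The proof of \cite[Theorem 4.2]{LSW} shows that $\One_E$ is then $(-\Delta)$-relatively compact. In other words, $\One_E\One_{\{|D|\le L\}}$ is compact for every $L$.

\begin{theorem}\label{thm:fourier}
The following are equivalent, where $V_+$, $V_-$ and $C$ are arbitrary subject to \eqref{eq:one}.
\begin{enumerate}[(i)]
\item $\int_{\RR^d}(1+\psi)^{-2}\rmd\xi<\infty$.
\item Whenever $\{V_+<s\}$ is thin at infinity, $\sess(H)\subset[s-C,\infty)$.
\item Whenever $V_+$ is locally bounded and tends to $\infty$ at infinity, $\sess(H)=\emptyset$.
\end{enumerate}
In case {\rm(a)} they hold if and only if $H_0$ is resolvent tight. In case {\rm(b)} they hold if and only if $d<4\alpha$.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): We claim that there is a function $\varepsilon(L)\to0$ such that
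\begin{equation}\label{eq:tail}
 \|\One_{\{|D|>L\}}\varphi\|\le\varepsilon(L)\|\varphi\|\qquad(\varphi=P^{-1}f,\ 0\le f\in L^2).
\end{equation}
We may assume $f\in L^1\cap L^2$, and we use Wiener's device for positive definite functions. The function $k(\xi)=\prod_j(1-|\xi_j|)_+$ has integral one, and $\check k\ge0$. Therefore
\[
 I(\eta):=\int k(\xi-\eta)|\hat f(\xi)|^2\rmd\xi
 =c_d\iint\check k(x-y)e^{-i\eta(x-y)}f(x)f(y)\rmd x\rmd y\le I(0).
\]
There is $c$ with $p(\xi)\le c\,p(\eta)$ for $|\xi-\eta|\le\sqrt d$. Consequently
\[
 \int_{|\xi|>L}\frac{|\hat f|^2}{p^2}\rmd\xi\le c^2I(0)\int_{|\eta|>L-\sqrt d}\frac{\rmd\eta}{p(\eta)^2},
 \qquad I(0)\le c^2p(0)^2\|\varphi\|^2 ,
\]
which proves \eqref{eq:tail}.

Let $S^0=(P-V_-)^{-1}$. For $g\ge0$, the function $S^0g$ is a limit of functions $\varphi$ as in \eqref{eq:tail}, by Proposition \ref{prop:close}. Splitting a general $g$ into four nonnegative parts, we get $\|\One_{\{|D|>L\}}S^0\|\le4\varepsilon(L)$. So $\One_ES^0$ is compact if $E$ is thin at infinity. Then $\One_E:Q(H)\to L^2$ is compact, and \eqref{eq:lower} gives (ii).

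(ii) $\Rightarrow$ (iii) is clear.

(iii) $\Rightarrow$ (i): Suppose that the integral diverges. Let $f_n\ge0$ be the multiple of a Poisson kernel given by $\hat f_n=c_ne^{-|\xi|/n}$, with $c_n$ chosen so that $\varphi_n=P^{-1}f_n$ has norm one. Then $c_n\to0$, so $\varphi_n\to0$ weakly. The functions $\log\hat\varphi_n$ are uniformly equicontinuous, whence
\[
 \sup_n\int|e^{ix\eta}-1|^2\varphi_n^2\rmd x=\sup_n\|\hat\varphi_n(\cdot+\eta)-\hat\varphi_n\|^2\to0\qquad(\eta\to0).
\]
Averaging over $\eta$ in small balls, we find $r_j\uparrow\infty$ with $\int_{|x|>r_j}\varphi_n^2\le2^{-j}$ for all $n$. Put $V_+=\sum_j\One_{\{|x|>r_j\}}$, so that $V_+[\varphi_n]\le1$. Let $V_-\le P\le H_0+M'$ be the weight from Proposition \ref{prop:hardy} (2). Then $\liminf H[\varphi_n]\le1$, so $\sess(H)\ne\emptyset$.

Finally, consider case (a), where $P=H_0+M$. For $b\ge M$ and $f\ge0$, \eqref{eq:tail} gives
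\[
 \|R_bf\|\le\Bigl(\varepsilon(L)+b^{-1}\sup_{|\xi|\le L}p(\xi)\Bigr)\|R_Mf\| .
\]
So (i) implies resolvent tightness. Conversely, tightness implies (iii) by Corollary \ref{cor:main}, since indicator functions of bounded sets are $H_0$-relatively compact.
\end{proof}

\begin{example}\label{ex:osc}
Let $H_0=-\Delta$, $d\ge4$ and $p=1+|\xi|^2$. In the proof above $|\nabla\log\hat\varphi_n|\le2$, so $\int|x|^2\varphi_n^2\le4$. Hence there is $0\le V_-\le-\Delta+1$ for which $-\Delta+|x|^2-V_-$ has nonempty essential spectrum.
\end{example}

\section{The optimal bound in three dimensions}\label{sec:sharp}

The dimensions $d\le3$ are those in which the Laplacian admits point interactions \cite{AGHH}. We now show that in $\RR^3$ no $V_-$ lowers eigenvalues more than a point interaction at the centre of a ball does.

Let $\lambda_n(T)$ be the $n$-th min-max value of $T$, and put $\lambda_\infty(T)=\lim_n\lambda_n(T)=\inf\sess(T)$, with $\inf\emptyset=\infty$. For $\kappa\ge0$ and $\Lambda>0$ let $R=\pi/\sqrt\Lambda$. This is the radius of the ball in $\RR^3$ whose lowest Dirichlet eigenvalue is $\Lambda$. Define $\Phi_\kappa(\Lambda)$ to be the lowest eigenvalue $\lambda$ of
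\begin{equation}\label{eq:robin}
 -U''=\lambda U\ \text{ on }(0,R),\qquad U'(0)=-\kappa U(0),\qquad U(R)=0 .
\end{equation}
Equivalently,
\begin{equation}\label{eq:Phi}
 \Phi_\kappa(\Lambda)+\kappa^2=\min_{U(R)=0}\frac{\int_0^R(U'+\kappa U)^2\rmd r}{\int_0^RU^2\rmd r}>0 .
\end{equation}
The function $\Phi$ is continuous in $(\kappa,\Lambda)$ and satisfies
\[
 \Phi_0(\Lambda)=\Lambda/4,\qquad\bigl(\sqrt\Lambda/2-\kappa\bigr)_+^2-\kappa^2\le\Phi_\kappa(\Lambda)\le\Lambda/4 .
\]
We set $\Phi_\kappa(0)=-\kappa^2$ and $\Phi_\kappa(\infty)=\infty$.

\begin{theorem}\label{thm:sharp}
Let $d\le3$, let $V_+:\RR^d\to[0,\infty]$ be measurable, and put $A=-\Delta+V_+$. If $0\le W\le-\Delta+\kappa^2$, then
\begin{equation}\label{eq:sharp}
 \lambda_n(A-W)\ge\Phi_\kappa(\lambda_n(A))\qquad(n\in\NN\cup\{\infty\}).
\end{equation}
For $0<q<1$ we have $\lambda_n(A-qW)\ge(1-q)\lambda_n(A)+q\,\Phi_\kappa(\lambda_n(A))$.

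For $d=3$ the bound \eqref{eq:sharp} is optimal: given $\kappa\ge0$ and $\Lambda>0$, there are $V_+$ and a smooth $W$ as above such that $\lambda_n(A)=\Lambda$ and $\lambda_n(A-W)=\Phi_\kappa(\Lambda)$ for all $n$.
\end{theorem}

By Example \ref{ex:osc}, no bound of this kind holds for $d\ge4$. To prove the theorem we multiply trial functions for $A-W$ by a function $J\le1$ that does not depend on $V_+$. It is built from a quotient of two radial eigenfunctions, a device familiar from the work of Ashbaugh and Benguria \cite{AB92}. The number $4$ also occurs in their bound $\lambda_2/\lambda_1\le4$ for nonnegative potentials on an interval \cite{AB89}.

Fix $\kappa,\Lambda>0$, and put $\lambda=\Phi_\kappa(\Lambda)<\Lambda$ and $\omega=\lambda+\kappa^2>0$. Let $U$ solve \eqref{eq:robin} with $U'(R)=-1$, so that $U>0$ on $[0,R)$. On $[0,R)$ define
\[
 g(r)=\frac{\sin(\sqrt\Lambda\,r)}{\sqrt\Lambda\,U(r)},\qquad\tau=-\frac{U'}U-\kappa,\qquad\zeta=\tau g' .
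\]
On $[R,\infty)$ put $g=1$ and $\tau=\zeta=0$. The function $g$ is smooth on $[0,R]$, with $g(0)=0$ and $g(R)=1$. Differentiating the Wronskian gives
\begin{equation}\label{eq:g}
 U^2g'=(\Lambda-\lambda)\int_r^RU^2g,\qquad g''=2(\tau+\kappa)g'-(\Lambda-\lambda)g\qquad(r<R).
\end{equation}
Thus $g$ is nondecreasing. As $r\uparrow R$ we have $g'=O(R-r)$ and $\tau=O((R-r)^{-1})$, so $g\in C^1$ and $\zeta$ is bounded. Moreover,
\begin{equation}\label{eq:tau}
 \tau(0)=0,\qquad\tau'=\omega+2\kappa\tau+\tau^2\qquad(r<R).
\end{equation}
Hence $\tau$ is increasing on $[0,R)$, and $\tau(r)\ge\omega r$ there.

Let $G(x)=e^{-\kappa|x|}/(4\pi|x|)$ on $\RR^3$. The key step is an inequality whose weight is a product of two Green functions. Weights of this type also arise in the construction of optimal Hardy inequalities in \cite{DFP}.

\begin{proposition}\label{prop:two}
Let $y_1\ne y_2$ in $\RR^3$. Write $r_i=|x-y_i|$, $g_i=g(r_i)$, $\zeta_i=\zeta(r_i)$ and $\rho=G(x-y_1)G(x-y_2)$. Then for all $v\in C_c^1(\RR^3)$
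\[
 \int\rho\,\Bigl[(1-g_1g_2)\bigl(|\nabla v|^2-\omega|v|^2\bigr)+(\zeta_1g_2+g_1\zeta_2)|v|^2\Bigr]\rmd x\ge0 .
\]
\end{proposition}

\begin{proof}
Put $\beta=1-g_1g_2$, $\ell=(r_1+r_2)/2$ and $\theta=|\nabla\ell|^2\in[0,1]$. We have $\nabla r_i\cdot\nabla\ell=\theta$ for $i=1,2$, and $\Delta\ell=r_1^{-1}+r_2^{-1}$. Therefore
\begin{equation}\label{eq:div}
 \diver(\rho\nabla\ell)=\rho\,\bigl[(1-\theta)(r_1^{-1}+r_2^{-1})-2\kappa\theta\bigr].
\end{equation}
Let $r=\min(r_1,r_2)$ and $F=\rho\beta\tau(r)\nabla\ell$. On $\{r<R\}$ we have
\[
 0\le\beta\le1-g(r)^2=O((R-r)^2),\qquad 0\le\tau(r)g'(r_i)\le\zeta_i\quad(i=1,2),
\]
the latter because $\tau$ increases on $[0,R)$ and $g'=0$ on $[R,\infty)$. It follows that $\beta\tau(r)$ has bounded gradient on $\{r<R\}$ and tends to zero at the boundary of this set. So it is Lipschitz on $\RR^3$. The field $F$ is thus locally Lipschitz away from the poles, and it is bounded near them. We may therefore integrate by parts in $\int\rho\beta\,|\nabla v+\tau(r)v\nabla\ell|^2\ge0$ to obtain
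\[
 \int\rho\beta|\nabla v|^2\rmd x\ge\int\rho\,N|v|^2\rmd x,\qquad N:=\rho^{-1}\diver F-\theta\beta\tau(r)^2 .
\]

It remains to show that $N\ge\omega\beta-\zeta_1g_2-g_1\zeta_2$ a.e. Both sides vanish where $r>R$. By symmetry we may assume $r=r_1<\min(r_2,R)$. Writing $\tau=\tau(r_1)$, we find from \eqref{eq:div}
\begin{align*}
 N={}&(1-\theta)\beta\tau\,(r_1^{-1}+r_2^{-1})+\theta\beta\,(\tau'-2\kappa\tau-\tau^2)\\
 &-\theta\tau\bigl(g'(r_1)g_2+g_1g'(r_2)\bigr).
\end{align*}
The first term is at least $(1-\theta)\beta\omega$, since $\tau\ge\omega r_1$. The second equals $\theta\beta\omega$, by \eqref{eq:tau}. The third is at least $-\zeta_1g_2-g_1\zeta_2$.
\end{proof}

Integration over the two poles now produces the multiplier.

\begin{proposition}\label{prop:mult}
Let $d\le3$, and let $W\ge0$ be bounded with $W\le-\Delta+\kappa^2-\varepsilon$ for some $\varepsilon>0$. Then there is $J\in C^1(\RR^d)$ with $0<J\le1$ such that for all $u\in C_c^1(\RR^d)$
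\begin{equation}\label{eq:mult}
 \|\nabla(Ju)\|^2-\Lambda\|Ju\|^2\le\|\nabla u\|^2-W[u]-\Phi_\kappa(\Lambda)\|u\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $f$ be the indicator function of a ball and $\varphi=(-\Delta+\kappa^2-W)^{-1}f$. Then $\varphi\ge0$ and $\varphi\in W^{2,2}(\RR^d)\subset L^\infty$. So $\nu:=(-\Delta+\kappa^2)\varphi=f+W\varphi$ is bounded, nonnegative and nonzero. If $d<3$, regard these functions and $W$ as functions on $\RR^3$ that are constant in the additional variables $x'$. In all cases $\varphi=G*\nu$. With $gG$ denoting $g(|x|)G(x)$, put
\[
 \Psi=(gG)*\nu,\qquad J=\Psi/\varphi .
\]
Both kernels lie in $W^{1,1}(\RR^3)$. Thus $\varphi,\Psi\in C^1$, and $0<\Psi\le\varphi$. The function $J$ does not depend on $x'$. It suffices to prove \eqref{eq:mult} in $\RR^3$: for $d<3$, apply it to $u(x)\eta(x'/L)$ with a cutoff $\eta$, divide by $L^{3-d}$, and let $L\to\infty$.

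The kernel $gG$ is Lipschitz, and it is $C^1$ and piecewise smooth away from $0$. So its distributional Laplacian is the integrable function $(g''-2\kappa g'+\kappa^2g)G$. By \eqref{eq:g},
\begin{equation}\label{eq:kernel}
 (\Delta+\Lambda)(gG)\ge(2\zeta+\omega g)G ,
\end{equation}
with equality for $|x|<R$. For $|x|>R$ the inequality is just $\kappa^2+\Lambda\ge\omega$.

For real $\chi\in C^1$ with locally bounded Laplacian and compactly supported Lipschitz $v$, integration by parts gives
\begin{equation}\label{eq:gsr}
 \|\nabla(\chi v)\|^2=\int\bigl(\chi^2|\nabla v|^2-\chi\Delta\chi\,|v|^2\bigr)\rmd x .
\end{equation}
Apply this with $v=u/\varphi$, first to $\chi=\varphi$ and then to $\chi=\Psi$. Since $\nu\ge W\varphi$, the right side of \eqref{eq:mult} exceeds the left side by at least
\[
 \int\Bigl[(\varphi^2-\Psi^2)|\nabla v|^2+\bigl(\Psi(\Delta+\Lambda)\Psi-\omega\varphi^2\bigr)|v|^2\Bigr]\rmd x .
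\]
Write each product of convolutions as a double integral against $\nu(y_1)\nu(y_2)\rmd y_1\rmd y_2$. The kernels of $\varphi^2$ and $\Psi^2$ are $\rho$ and $\rho g_1g_2$. By \eqref{eq:kernel}, the symmetrized kernel of $\Psi(\Delta+\Lambda)\Psi$ is at least $\rho(\zeta_1g_2+g_1\zeta_2+\omega g_1g_2)$. These three expressions are bounded by a multiple of $\rho$, so Fubini's theorem applies. For $y_1\ne y_2$, the resulting integral over $x$ is nonnegative by Proposition \ref{prop:two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We treat $0<q\le1$ at once. It suffices to consider finite $n$, and the case $\lambda_n(A)=0$ is trivial. Fix a finite $\Lambda$ with $0<\Lambda\le\lambda_n(A)$. Let $\kappa'>\kappa$, and let $J$ be the multiplier for $\kappa'$, $\Lambda$ and $W_k=\min(W,k)$. Put
\[
 J_q=(qJ^2+1-q)^{1/2},\qquad c=(1-q)\Lambda+q\,\Phi_{\kappa'}(\Lambda).
\]
Then $0<J_q\le1$, and
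\[
 q|\nabla(Ju)|^2+(1-q)|\nabla u|^2-|\nabla(J_qu)|^2=\bigl(q|\nabla J|^2-|\nabla J_q|^2\bigr)|u|^2\ge0 .
\]
Thus \eqref{eq:mult} implies
\[
 \|\nabla(J_qu)\|^2-\Lambda\|J_qu\|^2\le\|\nabla u\|^2-qW_k[u]-c\|u\|^2 .
\]
This shows that multiplication by $J_q$ is bounded on $W^{1,2}$, and the inequality extends to that space by density. Adding $V_+[J_qu]\le V_+[u]$, we get
\[
 (A-\Lambda)[J_qu]\le(A-qW_k-c)[u]\qquad(u\in Q(A)).
\]
Let $\mathcal L\subset Q(A)$ have dimension $n$. Then so does $J_q\mathcal L\subset Q(A)$, and the left side is nonnegative for some unit vector $u\in\mathcal L$. Hence the maximum of $(A-qW_k)[u]$ on the unit sphere of $\mathcal L$ is at least $c$. On this sphere $W_k[u]\to W[u]$ uniformly. Since $Q(A)$ is a form core for $A-qW$, we conclude that $\lambda_n(A-qW)\ge c$. Now let $\kappa'\downarrow\kappa$ and $\Lambda\uparrow\lambda_n(A)$.

For optimality let $d=3$ and $\kappa\ge0$, and put $x_j=(4^jR,0,0)$ for $j\in\NN$. Let $V_+=0$ on the balls $B_R(x_j)$ and $V_+=\infty$ elsewhere. Then $\lambda_n(A)=\Lambda$ for all $n$. Let $\nu_j$ be a smooth probability density supported in $B_{R/j}(x_j)$, and put
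\[
 \nu=\sum_j\nu_j,\qquad\varphi=G*\nu,\qquad W=\nu/\varphi .
\]
The function $\varphi$ is finite, smooth and positive, also when $\kappa=0$. By \eqref{eq:gsr},
\[
 (-\Delta+\kappa^2-W)[\varphi v]=\int\varphi^2|\nabla v|^2\rmd x
\]
for compactly supported Lipschitz $v$. In particular, $W\le-\Delta+\kappa^2$.

Let $U$ be the first eigenfunction of \eqref{eq:robin}, let $w(x)=e^{\kappa|x|}U(|x|)\One_{\{|x|<R\}}$, and put $u_j=\varphi\,w(\cdot-x_j)\in Q(A)$. The densities $\nu_i$ with $i\ne j$ contribute $O(j4^{-j})$ to $\varphi$ on $B_R(x_j)$. Hence $\varphi(\cdot+x_j)\to G$ in $L^2(B_R(0))$, and by \eqref{eq:Phi}
\[
 \frac{(A-W)[u_j]}{\|u_j\|^2}\to\frac{\int G^2|\nabla w|^2}{\int G^2w^2}-\kappa^2
 =\frac{\int_0^R(U'+\kappa U)^2}{\int_0^RU^2}-\kappa^2=\Phi_\kappa(\Lambda).
\]
The $u_j$ have disjoint supports, so $\lambda_\infty(A-W)\le\Phi_\kappa(\Lambda)$. Together with \eqref{eq:sharp}, this gives equality for all $n$.
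\end{proof}

Since $J$ is continuous and at most one, the proof is unchanged if $V_+$ is replaced by a measure charging no set of capacity zero, or by a Dirichlet boundary condition. In particular, we obtain a remainder of the type found in \cite{BV}, with one constant for all Hardy weights.

\begin{corollary}
Let $0\le W\le-\Delta$ on $\RR^3$. Let $\Omega\subset\RR^3$ be open, and let $\lambda_1(\Omega)$ be the bottom of the spectrum of its Dirichlet Laplacian. Then
\[
 \int_\Omega\bigl(|\nabla u|^2-W|u|^2\bigr)\rmd x\ge\frac{\lambda_1(\Omega)}4\int_\Omega|u|^2\rmd x\qquad(u\in W_0^{1,2}(\Omega)).
\]
No constant larger than $1/4$ works for all $W$, even if $\Omega$ is a ball.
\end{corollary}

\begin{remark}\label{rem:open}
Let $d=3$, $\kappa=0$ and $0<q<1$, and let $c(q)$ be the best constant in $\lambda_n(A-qW)\ge c(q)\lambda_n(A)$. Then
\[
 1-\tfrac34q\le c(q)\le\tfrac14\bigl(1+\sqrt{1-q}\bigr)^2 .
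\]
The lower bound is Theorem \ref{thm:sharp}. For the upper bound take the Hardy weight $W=\One_{\{|x|<\pi/2\}}$, put $k=\sqrt{1-q}$, and let $A$ be the Dirichlet Laplacian of the concentric ball of radius $\frac\pi2(1+k^{-1})$. The ground state of $A-qW$ equals $r^{-1}\sin r$ for $r<\pi/2$ and $r^{-1}\cos(k(r-\pi/2))$ beyond, and its eigenvalue is $k^2$. The two bounds agree at $q=0$ and $q=1$. We do not know $c(q)$ in between, and we make no claim of optimality for $d=1,2$.
\end{remark}

\end{document}
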